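\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Quintessence Potentials and the Transition to Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The universe has passed from decelerated to accelerated expansion.
Gong related the redshift of this transition to the present equation
of state and energy density of quintessence by assuming that the
potential is linear in the kinetic energy. We remove this assumption.
For given $\omega_{Q0}$ and $\Omega_{Q0}$, we consider all potentials
with $V''\ge-\mu^2$ down which the field rolls. We find the smallest
and the largest possible quintessence density at every redshift, and
the exact set of possible transition redshifts. This set is an
interval. Its lower end is elementary. Its upper end is attained
within a one-parameter family of potentials and obeys an elementary
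bound. We also show that there is at most one accelerating epoch if
$V''\le2V$ in reduced Planck units, and that the number 2 cannot be
increased. No slow roll approximation is made, and the effect of the
field on the expansion is fully included.
\end{abstract}
\pacs{98.80.Cq, 98.80.Es}
\maketitle

\parindent=4ex

Type Ia supernovae show that the expansion of the universe has been
speeding up \cite{riess,perl} and that it was slowing down at earlier
times \cite{turner}. The DESI measurements, combined with supernova
and microwave background data, suggest that the dark energy behind
this change may evolve \cite{desi}. The simplest evolving candidate is
quintessence, a scalar field $Q$ with a potential $V(Q)$
\cite{ratra,cds}. Since the potential is unknown, one would like to
know which expansion histories quintessence can produce at all. Gong
\cite{gong} assumed $V=\beta\dot Q^2+C$, which contains the solutions
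of Barrow and Saich \cite{barrow} and of Sen and Sethi \cite{sethi}.
For each $\beta$ he obtained the energy density $\rho_Q(z)$ and a
relation among the transition redshift $z_{q=0}$ and the present values
$\omega_{Q0}$ and $\Omega_{Q0}$. Much of the later work also assumes a
form, either for the potential or for $\omega_Q(z)$. For example, the
accelerating epochs of the linear parametrization of $\omega_Q(a)$ were
recently analyzed in \cite{akarsu}. Energy conditions give bounds on
$H(z)$ without such an assumption \cite{visser,senscherrer}, but they
do not use the shape of the potential. Caldwell and Linder
\cite{caldwell} proposed limits on $d\omega_Q/d\ln a$ from examples and
plausibility arguments, and Scherrer \cite{scherrer} proved a lower
limit for monotonic potentials. Approximate solutions are known for
nearly flat and for hilltop potentials \cite{thaw,dutta}. Clemson and
Liddle \cite{clemson} noted that the linear potential approximately
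marks the edge of the region occupied by steepening potentials, and the
quadratic potential is used as an effective description of thawing
models \cite{wolf}. The idea that one potential can stand for a whole
class appears in \cite{agrawal}, where the exponential plays this role
under a bound on $|V'|/V$. Analytic bounds for periodic potentials were
derived in \cite{shiu}. In this paper, we assume only that the field
rolls downhill and that the curvature of the potential is bounded from
below. We prove that an inverted parabola gives the exact lower
envelope of $\rho_Q(z)$ in this class, and we use this to find all
possible values of $z_{q=0}$. Two of Gong's solutions then bound the
density of every model in the class. We also give a sharp condition for
the transition to be unique, a question that has been studied with data
in \cite{linder}.

We take a flat expanding universe with dust and a minimally coupled
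field, and we set $8\pi G=1$ and $a_0=1$. The equations are
\begin{gather}
\label{fr1} 3H^2=\rho\equiv\rho_m+\rho_Q,\\
\label{fr2} 6H^2q=W\equiv\rho_m+\rho_Q+3p_Q,\\
\label{fr3} \ddot Q+3H\dot Q+V'(Q)=0,
\end{gather}
where $q$ is the deceleration parameter, $\rho_m=\rho_{m0}a^{-3}>0$,
$\rho_Q=\dot Q^2/2+V$ and $p_Q=\omega_Q\rho_Q=\dot Q^2/2-V$. We follow
the solutions backward in time and write
$$s=\ln(1+z),\qquad X=(1+z)^3,\qquad v=\dot Q,\qquad F=-V'(Q),\qquad
y={F\over Hv}.$$
Then
\begin{gather}
\label{sys}
{d(a^3v)\over ds}=-{a^3F\over H},\qquad
{d\rho\over ds}=3(\rho_m+v^2),\qquad
{dQ\over ds}=-{v\over H},\qquad
{dH\over ds}=(1+q)H,\\
\label{W} W=\rho_m+2v^2-2V=3(\rho_m+v^2)-2\rho.
\end{gather}
Conversely, any smooth $\rho(s)>0$ for which Eq.~(\ref{sys}) gives
$v^2>0$ defines a solution, with $V=\rho_Q-v^2/2$ read as a function of
$Q$ \cite{ellis}. Along it,
\begin{equation}
\label{curv}
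y=3-{d\ln v\over ds},\qquad {V''\over H^2}={dy\over ds}+y(4+q-y).
\end{equation}
The solutions of \cite{gong} have constant $y$, with
$\beta=-y/(2y-6)$.

We first ask how many transitions there can be. For a twice
continuously differentiable potential, Eqs.~(\ref{sys}) and (\ref{W})
give
\begin{gather}
\label{W1} {dW\over ds}=3\rho_m+12v^2-{6Fv\over H},\\
\label{W2} {d^2W\over ds^2}=9\rho_m
+6v^2\left[y^2+(q-6)y+12-{V''\over H^2}\right],
\end{gather}
the second for $v\ne0$. At a stationary point of $W$, Eq.~(\ref{W1})
requires $v\ne0$ and $y=2+\rho_m/(2v^2)>2$. Eliminating $\rho_m$ from
Eq.~(\ref{W2}), we find there
\begin{equation}
\label{W3}
{d^2W\over ds^2}=6v^2\left[(y-1)(y-2)+qy+4-{V''\over H^2}\right].
\end{equation}
This is positive if $q\ge0$ and $V''\le4H^2$, so $W$ cannot then have a
non-negative local maximum. Moreover, $q\ge0$ implies
$2V\le\rho_m+2v^2\le4(\rho-V)$, that is, $V\le2H^2$. We have proved the
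following.

\emph{Result 1. Suppose that $V''\le4H^2$ whenever $q\ge0$. This holds
for every solution if $V''\le2V$. If $q\le0$ at two instants, then
$q<0$ at all instants between them. Hence there is at most one
accelerating epoch.}

The numbers 4 and 2 cannot be increased. To see this, take
$\rho=e^{2s}(1+\epsilon\sin s)$ for $s\le0$, with $\epsilon$ and
$\rho_{m0}$ small and positive. Then $v^2>0$, and
$q=\epsilon\cos s/[2(1+\epsilon\sin s)]$ changes sign infinitely often.
As $\epsilon$ and $\rho_{m0}$ tend to zero, we have $y\to2$,
$dy/ds\to0$, $q\to0$ and $V/H^2\to2$, uniformly in $s\le0$.
Eq.~(\ref{curv}) then gives $V''/H^2\to4$ and $V''/V\to2$ uniformly.

We now fix $H_0$, $\Omega_{Q0}$ and $\omega_{Q0}>-1$, with $q_0<0$. In
place of a relation between $V$ and $\dot Q$, we assume that for all
$z\ge0$
\begin{equation}
\label{class}
\dot Q>0,\qquad V'(Q)\le0,\qquad
V(Q)+\tfrac12\mu^2Q^2\ \hbox{is convex},
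\end{equation}
where $\mu\ge0$ is a constant. We call this class of solutions
${\cal C}_\mu$. For a smooth potential the last condition is
$V''\ge-\mu^2$. We allow continuous, piecewise $C^2$ potentials. At a
corner, $F$ means the value on the high redshift side, and $F$ can only
jump upward as $s$ increases. No initial condition is imposed, so
thawing and tracking solutions are both included, whether or not they
satisfy the hypothesis of Result 1. The exponential, inverse power law
and hyperbolic potentials have $\mu=0$. For an axion, $\mu$ is its mass.

Our main tool is a comparison of Sturm type. It is nonlinear, because
the two solutions have different Hubble rates.

\emph{Result 2. Let two solutions with the same $\rho_m(s)$ have
$v_1,v_2>0$ for all $s\ge s_0$. Suppose that $V_1+\mu^2Q^2/2$ is
convex, that $V_2$ is $C^2$ with $V_2''\le-\mu^2$, and that
$a^3v_2\to0$ as $s\to\infty$. If $v_1\ge v_2$ and $\rho_1\ge\rho_2$ at
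$s_0$, then the same is true for all $s>s_0$. If both are equalities at
$s_0$, then $F_1\le F_2$ at $s_0$.}

For the proof, note that $F_2$ does not increase with $s$. It is
positive, since otherwise $a^3v_2$ would eventually be non-decreasing
and could not tend to zero. Put
$$\theta={v_1\over v_2},\qquad h={H_1\over H_2},\qquad
\Phi={F_1\over F_2},\qquad \delta=a^3(v_2-v_1).$$
By Eq.~(\ref{sys}),
\begin{equation}
\label{delta}
{d\delta\over ds}={a^3F_2\over H_2}\left({\Phi\over h}-1\right).
\end{equation}
We first show that the three conditions
\begin{equation}
\label{forbid}
\theta\le1,\qquad\theta\le h,\qquad\Phi>\max(h,1)
\end{equation}
never hold together. Suppose that they hold at $s_*$, and let $J$ be
the largest interval starting at $s_*$ on which $\Phi>h$. On $J$,
$\delta$ is non-negative and increasing while $a^3v_2$ decreases, so
$\theta=1-\delta/(a^3v_2)$ decreases. Since $\theta\le1$, the
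difference $\rho_1-\rho_2$ does not increase, while $\rho_2$ does.
Therefore $h\le\max(h_*,1)$. Also, because
$\theta(s)\le\theta_*\le\min(h_*,1)$,
$$\rho_1(s)=h_*^2\rho_{2*}+3\int_{s_*}^s(\rho_m+\theta^2v_2^2)\,ds'
\ge\theta(s)^2\rho_2(s).$$
This says that $v_1/H_1\le v_2/H_2$. Hence the distances
$D_i=Q_i(s_*)-Q_i(s)$ satisfy $D_1\le D_2$. The assumptions on the
potentials give $F_1\ge F_{1*}-\mu^2D_1$ and
$F_2\le F_{2*}-\mu^2D_2$, so $F_1-F_2\ge F_{1*}-F_{2*}>0$. As
$0<F_2\le F_{2*}$, it follows that $\Phi\ge\Phi_*$. Thus
$$\Phi/h\ge\Phi_*/\max(h_*,1)>1$$
on $J$. The inequality also holds at any finite end point of $J$,
because $F_1$ can only jump upward. So $J$ is unbounded. Then $\delta$
exceeds a positive constant at large $s$, while $a^3v_2\to0$. This
makes $v_1$ negative, a contradiction. Setting $\theta=h=1$ in
Eq.~(\ref{forbid}) gives the last statement of Result 2.

To prove the first statement, work on a bounded interval starting at
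$s_0$ and let $I(s)=\int_{s_0}^s\max(\delta,0)\,ds'$. We write $L$ for
positive constants that depend on the interval. Eq.~(\ref{sys}) gives
$\rho_2-\rho_1\le LI$, so $1-h\le LI$ and $1/h-1\le LI$. Consider a
point where $\delta>0$. If $\theta>h$, then
$\delta<a^3v_2(1-h)\le LI$. If $\theta\le h$, then
$\Phi\le\max(h,1)$ by the preceding paragraph, and Eq.~(\ref{delta})
gives $d\delta/ds\le LI$. Integrate this from the last earlier point at
which $\delta\le LI$. Such a point exists because $\delta(s_0)\le0$.
Since $I$ is non-decreasing, we get $\delta\le LI$ everywhere, with a
larger $L$. Gronwall's inequality gives $I=0$. Hence $v_1\ge v_2$, and
$\rho_1\ge\rho_2$ follows by integration. This completes the proof. It
remains valid if radiation is added to $\rho_m$.

Next we construct the extreme solution. Take any state $v_*>0$,
$\rho_*>0$ at a time $s_*$, and a potential with $V''=-\mu^2$ and trial
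slope $F(s_*)=f$. The quantities $u=a^3v$ and $F$ obey the linear
equations
$$du/ds=-a^3F/H,\qquad dF/ds=-\mu^2u/(a^3H).$$
Since $H\ge H_*$, the solution exists for all $s\ge s_*$. As long as
$u>0$ we have $F\le f$, so after time $s$ the function $u$ can drop by
at most $|f|a^3(s)/(3H_*)$. Let $A$ be the set of $f$ for which $u$
becomes negative. Let $B$ be the set for which $u$ stays positive up to
some $s$ where $u>|f|a^3/(3H_*)$. These sets are disjoint, and both
conditions are open in $f$ and in the initial state. The set $B$
contains all $f\le0$, and $A$ contains all large $f$. So some $f>0$
lies in neither. For this $f$ we have $u\ge0$, and a zero of $u$ would
give $u=F=0$ and hence $u\equiv0$. Therefore
$0<v\le f/(3H_*)$ for all $s\ge s_*$. By Result 2, applied in both
directions, there is only one such $f$. All larger slopes then lie in
$A$ and all smaller ones in $B$, so $f$ depends continuously on the
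state. We call this solution the \emph{thawing parabola} through the
state. For $\mu=0$ its potential is linear. It has $F>0$, and it is
matter dominated at early times because $v$ is bounded.

Let $\rho_Q^P$ be the density of the thawing parabola through the
present state. Result 2 gives a lower bound on $\rho_Q$. The condition
$F\ge0$ gives $v\le v_0X$, which is the integrated form of Scherrer's
bound \cite{scherrer}. Thus every solution in ${\cal C}_\mu$ satisfies,
at all redshifts,
\begin{equation}
\label{env}
\rho_Q^P(z)\le\rho_Q(z)\le
\rho_{Q0}\left[1+\tfrac12(1+\omega_{Q0})(X^2-1)\right].
\end{equation}
Both sides are attained. The right side is the solution $\beta=0$ of
\cite{gong}, whose potential is flat. It can be joined to a thawing
parabola at any redshift, and the corner is convex because $f>0$.
Bounds on $H(z)$, on distances and on the age follow from
Eq.~(\ref{env}).

An elementary lower bound comes from another of Gong's solutions. For
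constant $y$, Eq.~(\ref{curv}) gives
$$-V''=y(y-4-q)H^2,\qquad
{d(-V'')\over ds}=y\left[(y-\tfrac92)\rho_m+2(y-3)v^2\right].$$
Start this solution from any state with $z\ge0$ and $q\le0$, and choose
$$y=y_\mu\equiv\max\left\{\tfrac92,\ 2+\sqrt{4+\mu^2/H_0^2}\right\}.$$
Then $-V''\ge y(y-4)H_0^2\ge\mu^2$ initially and at all higher
redshifts, and $a^3v\propto a^{y}\to0$. So it can serve as solution 2
in Result 2. With $\sigma=2(y_\mu-3)/3\ge1$, every solution in
${\cal C}_\mu$ therefore obeys
\begin{equation}
\label{vbound}
v^2(X')\ge v^2(X)\,(X/X')^\sigma
\qquad\hbox{if } X'\ge X\ge1\hbox{ and } q(X)\le0.
\end{equation}
Taking $X=1$ and integrating, we get
\begin{equation}
\label{low}
\rho_Q(z)\ge\rho_{Q0}
\left[1+(1+\omega_{Q0}){1-X^{-\sigma}\over\sigma}\right].
\end{equation}
This is the solution with $\beta=-1/2-1/\sigma$. For $\mu\to\infty$ it
reduces to the energy condition bound $\rho_Q\ge\rho_{Q0}$
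\cite{senscherrer}.

We turn to the transition. We define
$$z_{q=0}=\inf\{z>0:\ q(z)>0\},\qquad X_t=(1+z_{q=0})^3,\qquad
r=\rho_{Q0}/\rho_{m0}.$$
Since $V\ge V(Q_0)$ and $v\le v_0X$, the function $W$ is at most its
value for the flat potential. Hence
\begin{equation}
\label{xminus}
X_t\ge X_-\equiv
{2(1-\omega_{Q0})r\over1+\sqrt{1+8(1-\omega_{Q0}^2)r^2}},
\end{equation}
where $X_->1$ is the transition of the flat potential. The upper limit
does not follow from Eq.~(\ref{env}) alone, because a larger kinetic
energy raises both $v^2$ and $\rho$ in Eq.~(\ref{W}). To find it, put
\begin{equation}
\label{xinf}
\chi=(1+\omega_{Q0})rX_-,\qquad X_\infty=(1+\chi)^3X_-.
\end{equation}
Define a barred solution that follows the flat potential for
$1\le X\le X_-$ and then coasts, with $q=0$:
\begin{equation}
\label{coast}
\bar\rho=\tfrac32\rho_{m0}X_\infty^{1/3}X^{2/3},\qquad
\bar v^2=\rho_{m0}\left(X_\infty^{1/3}X^{2/3}-X\right),\qquad
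X_-\le X<X_\infty.
\end{equation}
Both $\bar\rho$ and $\bar v$ are continuous at $X_-$. On the coasting
part, Eqs.~(\ref{W1}) and (\ref{W3}) give
$$\bar y=2+\rho_m/(2\bar v^2),\qquad
\bar V''=[4+(\bar y-1)(\bar y-2)]\bar H^2>0.$$
So the barred potential is non-increasing and convex.

For any solution in ${\cal C}_\mu$, the difference $\bar\rho-\rho$ is
non-decreasing on $[1,X_-]$. On $[X_-,X_t]$ the function
$\rho X^{-2/3}$ is non-increasing because $q\le0$, while
$\bar\rho X^{-2/3}$ is constant. Also $q\le0$ and $v>0$ imply
$\rho>3\rho_m/2$, which is incompatible with these facts at $X_\infty$.
Therefore
\begin{equation}
\label{bar}
X_t<X_\infty,\qquad \rho\le\bar\rho\quad\hbox{on }[1,X_t].
\end{equation}
If $\rho=\bar\rho$ at some point of $[1,X_t]$, the two solutions
coincide at all lower redshifts.

For $1\le\xi<X_\infty$, let $E_\xi$ follow the barred solution up to
$X=\xi$ and the thawing parabola through that state afterward. Let
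$f(\xi)$ be the slope of this parabola at the junction. Let
$\bar F(\xi)$ be the barred slope on the low redshift side, which is
zero for $\xi\le X_-$. We call $\xi$ \emph{admissible} if
$f(\xi)\ge\bar F(\xi)$. This is the condition for $E_\xi$ to belong to
${\cal C}_\mu$. Let $T(\xi)\ge\xi$ be the value of $X_t$ for $E_\xi$.
We need three properties of this family.

(i) By Result 1 and early matter domination, $T(\xi)$ is finite, and
$W_\xi$ is negative for $\xi<X<T(\xi)$ and positive for $X>T(\xi)$.
These strict signs at fixed $X$ survive a small change of $\xi$.
Together with $T(\xi)\ge\xi$, this shows that $T$ is continuous.

(ii) If $T(\xi)>\xi$, then $f(\xi)>\bar F(\xi)$. This is clear for
$\xi\le X_-$. For $\xi>X_-$, the parabola starts with $W=0$ and
$dW/ds=6v(\bar F-f)/H$. If $f<\bar F$, then $W$ becomes positive at
once. By Eq.~(\ref{W3}) it also does so if $f=\bar F$.

(iii) The admissible set is compact. It contains $[1,X_-]$, and beyond
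$X_-$ it is defined by a closed condition. It stays away from
$X_\infty$ because Result 2, with Gong's solution as solution 2, gives
$f\le y_\mu\bar H\bar v$, whereas $\bar y\to\infty$ as
$\xi\to X_\infty$.

We can now state the relation that replaces the one in \cite{gong}.

\emph{Result 3. For given $H_0$, $\Omega_{Q0}$ and $\omega_{Q0}$, the
values of $(1+z_{q=0})^3$ that occur in ${\cal C}_\mu$ are exactly
those in the interval}
\begin{equation}
\label{range}
X_-\le(1+z_{q=0})^3\le X_+\equiv\max_{\xi\ \rm admissible}T(\xi).
\end{equation}
\emph{Each of them occurs for a solution that is matter dominated at
early times.}

The lower bound is Eq.~(\ref{xminus}). For the upper bound, take any
solution in ${\cal C}_\mu$ and any $Y$ with $1<Y\le X_t$. We claim that
there is an admissible $\xi\le Y$ with $T(\xi)\ge Y$. Write $\rho_\xi$
and $v_\xi$ for the total density and the velocity of $E_\xi$. At
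$X=Y$, Eqs.~(\ref{env}) and (\ref{bar}) give
$\rho_{\xi=1}\le\rho\le\rho_{\xi=Y}$. By continuity, we can choose
$\xi\in[1,Y]$ with $\rho_\xi(Y)=\rho(Y)$.

If $\xi=Y$, the solution coincides with the barred one on $[1,Y]$. Then
Eq.~(\ref{class}) and Result 2 give $\bar F(Y)\le F(Y)\le f(Y)$, so
$\xi$ is admissible. If $\xi<Y$, consider $\Delta=\rho-\rho_\xi$, which
satisfies
$$\Delta(\xi)\le0,\qquad\Delta(Y)=0,\qquad
d\Delta/dX=(v^2-v_\xi^2)/X.$$
Suppose that $v(Y)<v_\xi(Y)$. Then $\Delta$ has a positive maximum
inside $(\xi,Y)$, where $v=v_\xi$ and $\rho>\rho_\xi$. Result 2 applied
at that point gives $v(Y)\ge v_\xi(Y)$, a contradiction. So
$v_\xi(Y)\le v(Y)$, and Eq.~(\ref{W}) gives $W_\xi(Y)\le W(Y)\le0$. By
(i), $T(\xi)\ge Y>\xi$, and by (ii), $\xi$ is admissible. This proves
the claim. The choice $Y=X_t$ gives $X_t\le X_+$.

It remains to attain each $Y\in[X_-,X_+]$. Apply the claim to a
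solution $E_\xi$ that attains $X_+$. We obtain an admissible $\xi\le Y$
with $T(\xi)\ge Y$. Increase $\xi$ until $T(\xi)=Y$ or $\xi=Y$ for the
first time. Before this happens we have $T(\xi)>Y>\xi$, so the final
$\xi$ is admissible by (ii) and (iii). If $T(\xi)=Y$, we are done.
Otherwise $\xi=Y$ and $T(Y)>Y$, so $f(Y)>\bar F(Y)$. In that case,
continue the barred potential beyond $Y$ along a straight line of slope
$V'=-\bar F(Y)$ for a short interval, and then attach the thawing
parabola. The corner is convex because $f$ is continuous. On the
straight piece $W$ becomes positive at once. For $Y=X_-$ this is the
transition of the flat potential, and for $Y>X_-$ it follows from
Eq.~(\ref{W3}). Hence $X_t=Y$, and Result 3 is proved.

The number $X_+$ requires the solution of an ordinary differential
equation, but it has an elementary bound. For $1\le X_1\le X_t$,
Eq.~(\ref{vbound}) gives
$$\rho_Q(X_t)\le\rho_Q(X_1)
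+{v^2(X_t)\over\sigma}\left[(X_t/X_1)^\sigma-1\right].$$
The condition $W(X_t)=0$ reads $\rho_m=2\rho_Q-3v^2$. With
$X_1=\max(1,X_t/R)$, the unknown velocity drops out and we get
\begin{equation}
\label{key}
\rho_{m0}X_t\le2\rho_Q\big(\max(1,X_t/R)\big),\qquad
R=\left(1+\tfrac32\sigma\right)^{1/\sigma}\in\left(1,\tfrac52\right].
\end{equation}
Assume $r\ge R/2$, for which $\Omega_{Q0}\ge5/9$ is enough. Since
$\bar q\le0$ implies $\bar v^2<\bar\rho_Q$, the ratio
$\bar\rho_Q/\rho_m$ decreases strictly with $X$. It equals $r$ today,
$(1+3\chi)/2$ at $X_-$, and $1/2$ at $X_\infty$. So it equals $R/2$ at
exactly one point $X_R\ge1$. Eqs.~(\ref{bar}) and (\ref{key}) give
$X_t\le RX_R$. Solving for $X_R$ on the flat or the coasting part, we
find
\begin{equation}
\label{upper}
X_+\le
\begin{cases}
\dfrac{2(1-\omega_{Q0})r}{1+\sqrt{1-4(1-\omega_{Q0}^2)r^2/R^2}},
&\chi\le(R-1)/3,\\[3ex]
\dfrac{27R}{(R+2)^3}\,X_\infty,&\chi\ge(R-1)/3.
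\end{cases}
\end{equation}
Unlike Eq.~(\ref{range}), this bound is not claimed to be attained. As
$\omega_{Q0}\to-1$, the numbers $X_-$, $X_+$ and $X_\infty$ all tend to
$2r$, the value for a cosmological constant. Three cases are of
particular interest.

Case I: no condition on the curvature. Eqs.~(\ref{xminus}) and
(\ref{bar}) did not use $\mu$, and the construction with a straight
piece now works for every $Y\in[X_-,X_\infty)$, since any corner is
allowed. Write $1+z_-=X_-^{1/3}$. The exact range for a field rolling
down an arbitrary potential is then
\begin{equation}
\label{case1}
z_-\le z_{q=0}<z_\infty,\qquad
1+z_\infty=(1+z_-)\left[1+(1+\omega_{Q0})r(1+z_-)^3\right].
\end{equation}
For $r=7/3$, the value $z_{q=0}=0.5$ used in \cite{gong} requires
$\omega_{Q0}\ge-0.977$, whatever the shape of the potential.

Case II: $\mu\le3H_0/2$. This includes all convex potentials. Here
$\sigma=1$ and $R=5/2$. At every redshift, $\rho_Q$ lies between Gong's
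solutions with $\beta=-3/2$ and $\beta=0$. For $r=7/3$, the formulas
above give the following values, rounded to two decimals:
$$\begin{array}{l|cccc}
\omega_{Q0}&-0.99&-0.95&-0.90&-0.85\\ \hline
\hbox{smallest } z_{q=0}\hbox{, Eq.~(\ref{xminus})}
&0.58&0.40&0.30&0.23\\
\hbox{upper bound in Case II, Eq.~(\ref{upper})}
&0.68&0.71&0.78&0.84\\
\hbox{supremum in Case I, Eq.~(\ref{case1})}
&0.72&0.86&0.96&1.04
\end{array}$$
A cosmological constant gives $0.67$. If $X_t>5/2$, Eqs.~(\ref{env})
and (\ref{key}) also give
$$1+\omega_{Q0}\ge{X_t/r-2\over(2X_t/5)^2-1}.$$
For example, $z_{q=0}=0.77$ with $r=7/3$ requires
$\omega_{Q0}\ge-0.904$. If both this transition redshift and a smaller
$\omega_{Q0}$ were measured, a field rolling downhill would need
$V''<-9H_0^2/4$ somewhere along its past path.

Case III: $\mu=0$. For convex potentials we can also bound
$$\omega_Q'\equiv{d\omega_Q\over d\ln a}
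=(1+\omega_Q)(2y-3+3\omega_Q).$$
By Result 2, the present value $y_0$ is largest for the thawing linear
potential. For that solution $a^3v=F\int_0^aa'^2\,da'/H(a')$, and since
$H$ decreases with time, $y\ge3$. So $v$ and $p_Q$ do not decrease with
time, and in the past $p_Q\le-b\rho_0$, where
$b=-\omega_{Q0}\Omega_{Q0}$. Integrating $X\,d\rho/dX=\rho+p_Q$ gives
$H^2\le H_0^2[(1-b)X+b]$. Hence
$${3\over y_0}=3\int_0^1{H_0\over H}\,a^2\,da\ge
S(b)\equiv{1\over b}-{1-b\over b^{3/2}}\,{\rm artanh}\sqrt b.$$
Every solution in ${\cal C}_0$ therefore satisfies
\begin{equation}
\label{wprime}
-3(1-\omega_{Q0}^2)\le\omega_{Q0}'\le
3(1+\omega_{Q0})\left[{2\over S(b)}-1+\omega_{Q0}\right].
\end{equation}
The left side is Scherrer's bound \cite{scherrer}. The right side turns
the approximate thawing solution of Scherrer and Sen \cite{thaw} into
an inequality for all convex potentials. As $\omega_{Q0}\to-1$, the
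Hubble rate of the linear potential tends to that of a cosmological
constant, so this potential attains the bound to first order in
$1+\omega_{Q0}$. For $\Omega_{Q0}=0.7$ the bound is
$1.42(1+\omega_{Q0})$ at that order, compared with the limit
$3(1+\omega_{Q0})$ proposed in \cite{caldwell}.

Under the assumptions of Eq.~(\ref{class}), we have obtained the exact
envelope (\ref{env}) of the quintessence density and the exact range
(\ref{range}) of the transition redshift. The latest transition is that
of a flat potential. The earliest is that of a potential made of an
inverted parabola, followed by at most a coasting piece and a flat
piece. A set of values of $z_{q=0}$, $\omega_{Q0}$ and $\Omega_{Q0}$
outside Eq.~(\ref{range}) excludes all potentials of the class at once.
If $V''\le2V$, the universe accelerates during at most one epoch, for
any initial conditions. These statements concern the background
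evolution of one canonical field with dust, and the extreme potentials
may have corners. We have not fitted any data.

\end{document}
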